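# Symbolic Rees rings that are finitely generated in only finitely many characteristics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Y$ be the blow-up, at the identity of the torus, of the toric surface attached to a rational triangle of width one. Its Cox ring is the extended symbolic Rees ring of a determinantal ideal in three variables. Kurano found one such triangle for which this ring is finitely generated only in characteristics $2$ and $3$. We prove a dichotomy for all triangles of width one: the ring is finitely generated either in every characteristic, or only in finitely many characteristics, all positive. The EMU condition decides which case occurs. The main tool is a convergence theorem for formal functions along nodal curves of finite Ueda type.

## 1. Introduction

Cutkosky [C] related symbolic Rees rings of space monomial curves to blow-ups of toric surfaces. He showed that in positive characteristic a negative curve forces finite generation. In characteristic $0$, infinitely generated examples were found by Goto–Nishida–Watanabe [GNW] and González–Karu [GK], and Inagawa–Kurano [IK] gave a combinatorial criterion. Sannai–Tanaka [ST] obtained examples over finite fields in twelve variables.

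For blown-up toric surfaces in positive characteristic, the case of a curve of self-intersection $0$ was raised in [GAGK]. Kurano [K] adapted a method of Totaro [T] to this case. His criterion involves infinitely many cohomology groups, and he verified it for one triangle. Here we treat every triangle in his setting.

Let $\Delta$ have vertices $(x_2,\overline ux_2)$, $(x_1,\overline ux_1)$, $(0,1)$, where $x_2\le0\le x_1$ are rational and $\overline u=-u_2/u\in[-1,0]$ is in lowest terms. Throughout we assume
$$W=x_1-x_2=1.$$
Let $X$ be the toric surface of $\Delta$ over a field $K$, with torus coordinates $v,w$. Let $Y$ be its blow-up at $(1,1)$, with exceptional curve $E$. The proper transform $C$ of $\{w=1\}$ satisfies $C^2=0$ and $C.E=1$. By [K], $\operatorname{Cox}(Y)=R'_s(I)$ for an ideal $I$ generated by the $2$-minors of a $2\times3$ matrix of monomials.

Translate $u\Delta$ so that its bottom edge joins $(0,0)$ to $(u,-u_2)$, and count its lattice points in the columns $1,\dots,u$. The *EMU condition* requires the $i$th smallest count to be at least $i$ for all $i$.

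**Theorem 1.1.** *The following are equivalent for every $\Delta$ as above.*

* (D0) *$\operatorname{Cox}(Y)$ is finitely generated in infinitely many characteristics.*
* (D1) *$\operatorname{Cox}(Y)$ is finitely generated in characteristic $0$.*
* (D2) *$\operatorname{Cox}(Y)$ is finitely generated over every field.*
* (D3) *The EMU condition holds.*

The new implication is (D0) $\Rightarrow$ (D1). It rests on the following analytic result.

Let $\mathcal C$ be a compact connected nodal curve with smooth components in a smooth complex surface $V$. Suppose that it has local equations $t_i$ with $t_j/t_i\equiv1\bmod t_i^\nu$, where $\nu\ge1$. Put $s_i=t_i^{-\nu}$. The functions $g_{ij}=s_j-s_i$ are holomorphic and define Ueda's class $\upsilon\in H^1(\mathcal C,\mathcal O_{\mathcal C})$; see [U], [Ko].

**Theorem 1.2.** *Assume $\upsilon\ne0$. Let $\tau$ be an automorphism of $(V,\mathcal C)$ such that all $\tau^*s_i-\chi s_j$ are holomorphic, where $\chi$ is a root of unity of order $e\ge3$. If $e\in\{3,4,6\}$, assume also that $\upsilon$ vanishes on each component and spans the $\chi$-eigenspace in the first cohomology of the dual graph.*

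*If $\varphi_i$ are local formal functions along $\mathcal C$ and all $\varphi_i-\varphi_j$ converge, then all $\varphi_i$ converge.*

Both theorems are proved in Section 3. Three triangles need a separate computation, given in Section 4 together with the proof of the next example.

**Example 1.3.** Take $\overline u=-1/2$ and $x_1=g-2$ with $2<g<7/3$, as in [K, Example 1.4].

1. $\operatorname{Cox}(Y)$ is finitely generated in only finitely many characteristics.
2. If $\frac1{2q+1}\le g-2\le\frac2{4q-1}$ for a power $q$ of a prime $p$, then $p$ is one of them.

For $g=2+\frac1{2n}$ with $n\ge2$, the ideal is
$$I=I_2\begin{pmatrix}x^{2n+1}&y^2&z\\ y^{4n-1}&z&x^{4n-2}\end{pmatrix}.$$
Kurano's ideal is the case $n=3$. Taking $n=p$ shows that every prime is exceptional for some triangle.

**Remark 1.4.** Unlike Kurano's computation for $n=3$, Theorem 1.1 does not identify the exceptional primes. By Example 1.3, no bound on them is independent of $\Delta$.

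The plurisubharmonic functions constructed below are modelled on those of Ueda [U] and Koike [Ko]. For the extension of *convergent* closed forms near smooth curves of finite type, see Pereira–Thom [PT]. We also use the maximum-point method of Wiman and Valiron and the bump method of Andreotti and Grauert.

## 2. Preliminaries

Write $x_2=-a/h$ and $x_1=b/h$, where $a,b$ are coprime and $h=a+b$. Put $\gamma=u_2/u$ and $\sigma=uh$. The *mirror* $(i,j)\mapsto(-i,i+j)$ replaces $(a,b,\gamma)$ by $(b,a,1-\gamma)$.

Set $x=(w-1)/(v-1)$ and $y=vx$, so that $w=1-x+y$. Define
$$\xi=(1-x)^uw^{-u_2},\quad x_{\alpha,\beta}=y^\alpha x^\beta w^{-\lfloor\alpha\gamma\rfloor},\quad z_{\alpha,\beta}=y^\alpha x^\beta w^{\lceil\beta\gamma\rceil}(1-x)^{-\alpha-\beta},$$
$$P_A=\{(\alpha,\beta)\in\mathbb Z^2:\alpha b-\beta a\ge a\{\alpha\gamma\}\},\quad P_B=\{(\alpha,\beta)\in\mathbb Z^2:\beta a-\alpha b\ge b\{-\beta\gamma\}\}.$$
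Inner braces denote fractional parts. The *degree* of $(\alpha,\beta)$ is $\alpha+\beta$, which is the second index in [K]. A *gap* is a point outside $P_A\cup P_B$.

We use the following from [IK] and [K, Section 2, Theorems 1.1 and 1.2]. The scheme $nC$ is covered by two affine sets, with rings $A_n,B_n\subset F_n=K[v^{\pm1},x]/(x^n)$. These have as bases the $x_{\alpha,\beta}$ indexed by $P_A$ and the $z_{\alpha,\beta}$ indexed by $P_B$, in degrees $0,\dots,n-1$. Moreover:

* **(K1)** $\operatorname{Cox}(Y)$ is finitely generated if and only if some curve is disjoint from $C$, if and only if $\xi^m\in A_{mu}^\times B_{mu}^\times$ for some $m\ge1$.
* **(K2)** In characteristic $0$, these conditions are equivalent to the EMU condition.

If there are no gaps in degrees $m,\dots,n-1$, every unit of $F_n$ congruent to $1$ modulo $x^m$ lies in $A_n^\times B_n^\times$.

For the rest of this section, let $K=\mathbb C$ and suppose that (D1) fails. Then gaps exist, so $a,b\ge1$ and $0<\gamma<1$.

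Let $\tilde Y\to Y$ come from a toric resolution whose fan contains $(\pm1,0)$. Call the corresponding curves $N_A,N_B$. The pull-back $\Gamma$ of $\sigma C$ is a tree of rational curves: two exceptional chains, joined by $C$ at $N_A$ and $N_B$. The multiplicities of $N_A,C,N_B$ are $ua,\sigma,ub$. On the two charts, $\Gamma$ has the equations
$$f_A=x_{ua,ub},\qquad f_B=z_{ua,ub}=f_A\xi^{-h}.$$

Let $N$ be a common multiple of the multiplicities of $\Gamma$, and put $\mathcal I^r=\mathcal O(-\lceil r\Gamma\rceil)$. Near the singular points, $C$ is linearly equivalent to a toric divisor. Demazure vanishing therefore gives
$$H^1(\mathcal O/\mathcal I^{n/\sigma})=F_n/(A_n+B_n).$$
Let $n_0$ be the largest $n$ for which $\log\xi$ vanishes in this group. Let $\epsilon=\nu/N$ be the largest element of $\frac1N\mathbb Z$ for which it vanishes in $H^1(\mathcal O/\mathcal I^\epsilon)$. By (K1),
$$1\le n_0\le\sigma\epsilon<n_0+1\le u.\tag{2.1}$$
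In particular $0<\epsilon<1/h\le1/2$.

Over a small neighborhood of $\Gamma$, adjoin $t_A=f_A^{1/N}$ and $t_B=f_B^{1/N}$, glued by $t_B=t_A\xi^{-h/N}$. Normalize and resolve minimally. As in semistable reduction, we obtain a surface $V$ with a $\mu_N$-action, in which $\mathcal C=\{t=0\}$ is reduced and nodal. It is connected, because $a$ and $b$ occur as multiplicities at ends of the chains.

The invariant part of $t^k\mathcal O_V$ is $\mathcal I^{k/N}$. Hence we can choose equations $t_i$ as in Theorem 1.2 with $\upsilon\neq0$. A generator of $\mu_N$ serves as $\tau$, and $e\ge3$ is the denominator of $\epsilon$.

**Lemma 2.1.** *The hypotheses of Theorem 1.2 hold, unless up to mirror*
$$(a,b,\gamma)=(1,3,\tfrac12),\quad(1,2,\tfrac13),\quad(2,3,\tfrac23).\tag{2.2}$$
*In these three cases $\epsilon=1/6$.*

*Proof.* Components of positive genus lie over $N_A$ or $N_B$, as cyclic covers branched at $w=0,1,\infty$. Over $N_A$, the character $\chi$ occurs in $H^1(\mathcal O)$ only if $ua\epsilon\in\mathbb Z$ and $\sigma\epsilon\notin\mathbb Z$. The same holds over $N_B$ with $ub$.

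Deleting the $u$ components over $C$ turns the dual graph into a forest. So its first cohomology is a quotient of the regular representation of $\mathbb Z/u$. Thus $\epsilon\in\frac1{ua}\mathbb Z\cup\frac1{ub}\mathbb Z$, and the hypotheses hold if $u\epsilon\in\mathbb Z$. They also hold if $h\ge6$, since then $e\ge7$.

Assume $h\le5$ and $a\le b$, and put $L=u^{-1}\log\xi=\log(1-x)-\gamma\log w$. The set $P_A\cap P_B$ has no points in degrees $1,\dots,\sigma-1$. Hence a decomposition of $L$ in these degrees can involve only $\alpha,\beta\ge0$. Each functional below kills the basis elements of $A_n$ and $B_n$ with $\alpha,\beta\ge0$. Brackets denote coefficients, and we determine $\epsilon$ from (2.1).

* If $\gamma<1-a/b$, then $[x]L=\gamma-1$. So $n_0=1$ and $\epsilon=1/(ub)$. We have $e\in\{3,4,6\}$ only in the first two cases of (2.2).
* If $(a,b)=(2,3)$ and $\gamma>1/2$, there is no gap of degree $1$, and $([yx]-[x])L=1-2\gamma$. So $n_0=2$ and $\epsilon=1/(2u)$. This leaves only the third case.
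* Otherwise there is no gap of positive degree less than $h$, so $u>n_0\ge h$. For $a=1$, the functional $[yx^b]-\sum_{j=1}^bj[x^j]$ takes the value $b-h\gamma$ on $L$. For $(a,b)=(2,3)$, the functional $[x]+3[x^3]+[yx^2]-2[yx^3]+[y^2x^3]$ takes the value $5\gamma-2$. These values are nonzero because $u>h$. So $n_0=h$ and $\epsilon=1/u$. ∎

The next lemma uses only $\upsilon\ne0$. Complex powers $t_i^n$ are glued by the binomial series for $(t_j/t_i)^n$.

**Lemma 2.2.** *Let $n\in\mathbb C$, and compute modulo $t^{n+\nu+1}$.*

1. *If $n\neq0$ and $t_i^n\varphi_i=t_j^n\varphi_j$ with $\varphi_i$ regular, then $\varphi_i\equiv0\bmod t$. In particular, global formal functions are constant.*
2. *Let $\omega=t_i^n\alpha_i$ be a closed form, where the $\alpha_i\in\Omega^1(\log\mathcal C)$ are not all zero modulo $t$. Then $n\in\{0,-1,\dots,-\nu\}$.*

*Proof.* (1) The coefficients of $\varphi_i$ of orders $0,\dots,\nu-1$ are successively global constants. If the first is $c_0$, the equation in order $\nu$ gives $nc_0\upsilon=0$.

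(2) Otherwise $\omega$ has a unique local primitive $t_i^n\varphi_i$, obtained by termwise integration. At a node $t=zz'$, every surviving monomial $z^{n+p}z'^{\,n+q}$ has $\min(p,q)\le\nu$, so one of its exponents is nonzero. The primitives glue, contradicting (1). ∎

## 3. Proof of theorems

### Proof of Theorem 1.1

We assume Theorem 1.2 and Lemma 3.2, which are proved afterwards. By (K2), (D1) and (D3) are equivalent. By (K1), finite generation means that $h^0(m\sigma C)\ge2$ for some $m$. So (D1) implies (D2) by semicontinuity, as observed in [K]. Clearly (D2) implies (D0).

Suppose that (D0) holds and (D1) fails.

**Claim 3.1.** *There is a nonzero closed formal $1$-form $\omega$ along $\mathcal C$ which is a $\mu_N$-eigenvector and for which $t^\nu\omega$ is logarithmic.*

*Proof.* The pair $(\tilde Y,\Gamma)$ is defined over $\mathbb Z$. In each characteristic $p$ given by (D0), there is a nonconstant rational function $\phi$ regular along $\Gamma$. After extending the field and extracting $p$th roots, we may assume $d\phi\neq0$.

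Let $m+r$ be the order of $d\phi$ in the filtration $\mathcal I^\bullet\Omega^1(\log\Gamma)$, with $m\in\mathbb Z$ and $r\in\frac1N\mathbb Z\cap[0,1)$. One value of $r$ occurs for infinitely many $p$. Fix it.

For an integer $J\ge2$ and a scalar $c$, consider closed forms $f_A^c\alpha_A=f_B^c\alpha_B$. Here $\alpha_A,\alpha_B$ are sections of $(\mathcal I^r/\mathcal I^J)\otimes\Omega^1(\log\Gamma)$, and the gluing uses the binomial series $\xi^{-hc}$. Let $Z_J$ be the set of $c$ for which such a form exists and is nonzero modulo $\mathcal I^{r+1/N}$.

The set $Z_J$ is defined by rank conditions on the cohomology of a projective family. It is therefore constructible in the affine line over $\mathbb Z[1/(\sigma J)!]$. It has the point $c=m$ in infinitely many characteristics, so $Z_J(\mathbb C)\ne\emptyset$.

On $V$, Lemma 2.2(2) gives $N(c+r)\in\{0,\dots,-\nu\}$ for $c\in Z_J(\mathbb C)$. The sets $Z_J(\mathbb C)$ are thus finite and decreasing, and have a common point $c$. For this $c$, the spaces of closed forms are finite-dimensional, so their images stabilize. The inverse limit contains the required $\omega$. ∎

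For the triangles (2.2), Section 4 shows directly that $\omega$ cannot exist. In all other cases Theorem 1.2 applies. Locally, $\omega$ is a convergent closed meromorphic form plus $d\varphi_i$, with $\varphi_i$ formal. The differences $\varphi_i-\varphi_j$ have convergent differentials, hence converge. Therefore $\omega$ converges.

Apply Lemma 3.2 to $G(\varsigma)=|\varsigma|^2$ and average over $\mu_N$. This gives arbitrarily small neighborhoods of $\Gamma$ in $\tilde Y$ with strongly pseudoconvex complement. By (K1), every compact curve in that complement is contracted in $Y$.

The invariant symmetric differential $\omega^{\otimes N}$ descends to a neighborhood of $\Gamma$. By Hartogs' theorem on normal Stein surfaces and GAGA, it extends to a rational symmetric differential, regular on $Y_{\rm reg}\setminus C$. Thus $\omega=g^{1/N}\omega_1$ with $g$ and $\omega_1$ rational.

Every curve of $Y$ other than $C$ meets $C$. It therefore passes through the punctured neighborhood over which $V$ is étale, so $\operatorname{div}g\equiv mC\bmod N$ for some $m$. Intersecting with $E$ gives $N\mid m$. Hence $g$ is a monomial times an $N$th power.

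Pull back by the $N$th power map of $X$. Then $\omega$ becomes a closed rational form on the blow-up of $X$ at $N^2$ points, with poles only over $C$. Each exceptional curve meets one component over $C$ once, and every such component is met in this way. So all residues vanish.

The surface is rational, so $\omega=d\phi$ with $\phi$ rational and regular away from the preimage of $C$. Then $\phi$ is integral over $H^0(Y\setminus C,\mathcal O)$, which is $\mathbb C$ by (K1). This gives $\omega=0$, a contradiction. ∎

### Proof of Theorem 1.2

The toric notation is not used in this proof, and $C,c$ denote positive constants. Put $\beta_{ij}=\varphi_i-\varphi_j$. After subtracting initial terms, we may assume that $t_i^\nu$ divides $\varphi_i$.

Cover the normalization of $\mathcal C$ by small coordinate discs $D_i=\{|z_i|<1\}$ such that the discs $D_i'=\{|z_i|<1/2\}$ still cover. Each node is the centre of two discs $D_i,D_{i'}$ with $z_iz_{i'}=t_i=t_{i'}$, and lies in the closure of no other disc. All data are defined beyond the closed discs.

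**[I] A Gevrey bound.** Extend a function on $D_i$ to the surface by making it independent of $t_i$. At a node, use $f(z_i,0)+f(0,z_{i'})-f(0,0)$ instead. Then $\varphi=\sum\varphi_mt^m$, where $\varphi_m$ lies in the Hilbert space of $L^2$ holomorphic cochains that agree at the nodes.

On $D_i\cap D_j'$ use the coordinates $(z,t)=(z_i,t_i)$. Let $T_{l,k}f$ be the coefficient of $t^k$ in $f_i-f_j$ for $l=0$, and in $-g_{ij}^lf_j$ for $l>0$. Cauchy's estimates give $\|T_{l,k}\|\le C^{l+k+1}$, and $T_{0,k}$ kills constants. Since $t_j^m=t^m(1+t^\nu g_{ij})^{-m/\nu}$,
$$\sum_{m'+l\nu+k=m}\binom{-m'/\nu}{l}T_{l,k}\varphi_{m'}=\beta_m,\qquad\|\beta_m\|\le C^m.\tag{3.1}$$

Write $\varphi_m=c_m+\varphi_m'$ with $\varphi_m'$ orthogonal to the constants. The map $(f',c')\mapsto T_{0,0}f'+c'g|_{\mathcal C}$ is injective because $\upsilon\ne0$. It is bounded below because restriction to the $D_j'$ is compact. Hence $w_m=\|\varphi'_m\|+m|c_{m-\nu}|$ satisfies
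$$w_m\le C^m+\sum_{d\ge1}C^dm^{d/\nu}w_{m-d}.$$
Induction gives $\|\varphi_m\|\le C^m\Gamma(m/\nu)$.

**[II] The Borel transform is entire.** The operator
$$\delta_\zeta=\sum_l\frac{(-\zeta)^l}{l!}T_{l,0}$$
sends $f$ to $(f_i-\exp(-\zeta g_{ij})f_j)|_{\mathcal C}$. It has a kernel only if $\zeta\upsilon\in2\pi\sqrt{-1}H^1(\mathcal C,\mathbb Z)$.

These $\zeta$ form a discrete $\mathbb Z[\chi]$-submodule of $\mathbb C$, which is zero unless $e\in\{3,4,6\}$. It is zero in those cases too, since an integral class of the dual graph cannot have a nonreal eigenvalue. So $\delta_\zeta$ is uniformly bounded below on each circle $|\zeta|=Z>0$.

Suppose that $v_m=Z^{m/\nu}\varphi_m/\Gamma(m/\nu)$ has $\limsup\|v_m\|^{1/m}=1$ for some finite $Z$. The beta integral gives
$$\Gamma((m-k)/\nu)/\Gamma(m/\nu)=o(1)/\Gamma(k/\nu)$$
uniformly for $1\le k\le m-\nu$. Then (3.1) yields
$$\Big\|\sum_l\frac{(-Z)^l}{l!}T_{l,0}v_{m-l\nu}\Big\|\le o(1)\sum_{d\ge1}2^{-d}\|v_{m-d}\|+C2^{-m}.$$
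Apply Parseval's identity to the square-summable sequence $v^\flat_m=\exp(-\eta|m-n|)v_m$. For small $\eta>0$ we obtain
$$\|v^\flat\|\le(C\eta+\tfrac12)\|v^\flat\|+C\exp(-\eta n).$$
Thus $v_n$ decays exponentially, a contradiction.

From now on, expand $\varphi_i=\sum\varphi_{i,m}(z_i)t^m$ separately on each disc, allowing poles at nodes. We have shown that
$$\hat\varphi_i(\zeta,z)=\sum_m\varphi_{i,m}(z)\,\zeta^{m/\nu-1}/\Gamma(m/\nu)$$
is entire in $\zeta^{1/\nu}$. After shrinking the discs slightly, this holds up to $|z|=1$.

Multiplication by $t^k$ becomes the fractional integral
$$J^kf(\zeta)=\frac1{\Gamma(k/\nu)}\int_0^\zeta(\zeta-\zeta')^{k/\nu-1}f(\zeta')\,d\zeta',\qquad J^0=1.$$
On overlaps,
$$\hat\varphi_i=\hat\beta_{ij}+\sum_{k\ge0}J^k[t^k]\big\{\exp(-\zeta g_{ij}(z,t))\,\hat\varphi_j(\zeta,z_j(z,t))\big\},\tag{3.2}$$
and $\hat\beta_{ij}$ has exponential type. At a node, write $\hat\varphi_i=\sum a_rz_i^r$ and $\hat\varphi_{i'}=\sum b_rz_{i'}^r$. Then
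$$a_{-r}=J^rb_r,\qquad b_{-r}=J^ra_r\qquad(r\ge0).\tag{3.3}$$

**[III] Harmonic primitives.** For large real $\ell$, we seek complex harmonic functions $H_i^\ell$ with $H_i^\ell-H_j^\ell=g_{ij}|_{\mathcal C}$ such that, at the nodes,
$$H_i^\ell=\alpha_i+\kappa_i\log|z_i|+O(|z_i|),\qquad\kappa_{i'}=-\kappa_i,\qquad\alpha_{i'}=\alpha_i-\ell\kappa_i.$$
By Hodge theory, all conditions but the last can be met whenever $\kappa$ is a cycle of the dual graph. The solution is unique up to a constant on each component.

Summing the last condition along cycles eliminates these constants. What remains is an equation $(\ell+Q)\kappa=\kappa^0$, where $Q$ is real and symmetric by Green's reciprocity. So $H^\ell$ exists and can be taken holomorphic in $1/\ell$ near $0$.

The closed form $\theta^\ell=\bar\partial H_i^\ell$ is independent of the choices, so $\tau^*\theta^\ell=\chi\theta^\ell$. If $\kappa^0=0$, it is independent of $\ell$, and it is nonzero because $\upsilon\ne0$. In either case there is a fixed loop $\delta$ avoiding the nodes such that
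$$\Big|\int_\delta\theta^\ell\Big|\ge c/\ell,\qquad\int|\theta^\ell|^2\ge c/\ell.\tag{3.4}$$
The second integral omits the discs $|z_i|<\exp(-\ell/2)$ at the nodes.

**[IV] The Borel transform has finite order.** Fix large $K$ and $S_0$. For $\rho_1\ge2$ and $\lambda\in[1,2]$, put
$$\Psi(\rho)=\lambda\big(S_0\rho+\rho^K+(\rho_1-\rho)^{-K}\big),\qquad\ell(\rho)=\nu^{-1}\log\Psi'(\rho).$$
Let $\|\hat\varphi(\zeta)\|$ be the supremum of $|\exp(\zeta H_i^\ell)\hat\varphi_i|$ over all discs, where $\ell=\ell(|\zeta|)$ and $|z_i|\ge\exp(-2\ell/3)$ at nodes.

By (3.3), $\log\|\hat\varphi\|\le O(\Psi'^{\,2/3})=o(\Psi)$ as $|\zeta|\to\rho_1$. So $\|\hat\varphi\|\exp(-\Psi)$ attains its maximum $M$ at some $\zeta_0$. We claim that, for suitable $\lambda$, the number $M$ is bounded independently of $\rho_1$.

Put
$$\rho_0=|\zeta_0|,\quad S=\Psi'(\rho_0),\quad\ell=\ell(\rho_0),\quad P=S^{1/(K-1)},\quad M_0=M\exp\Psi(\rho_0).$$
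If $S$ is bounded, so is $M$. Assume therefore that $M\ge1$ and that $S$ is large, and put $t=(\zeta_0/(\rho_0S))^{1/\nu}$. Then $1\le\rho_0\le P$, $\ell\le P$, $\Psi(\rho_0)\ge S^{1/2}$, and $0\le\ell'\le P$ on $[0,\rho_0+P^{-2}]$. Call a quantity *negligible* if it is $O(P^CS^{-c})$ with exponents $C,c$ independent of $K$.

Suppose that a function $f$ satisfies
$$|f(\zeta)|\le C\exp\big(\Psi(|\zeta|)-\Psi(\rho_0)+P^3|\zeta-\zeta_0|\big)\tag{3.5}$$
on the segment $[0,\zeta_0]$. Since $\Psi(\rho_0)-\Psi(\rho_0-r)\ge cSr/P^2$, we get
$$|J^kf(\zeta_0)|\le C(P^3|t|)^k.\tag{3.6}$$
Suppose that (3.5) also holds for $|\zeta-\zeta_0|\le S^{-2/3}$. Then $f(\zeta)\exp(-t^{-\nu}(\zeta-\zeta_0))$ is bounded on that disc, so it equals $f(\zeta_0)+O(S^{2/3}|\zeta-\zeta_0|)$. Integration gives
$$J^kf(\zeta_0)=t^k\big(f(\zeta_0)+O(P^2S^{-1/3})\big)\qquad(k\le P^2).\tag{3.7}$$
Here the rest of the segment contributes at most $C(P^3|t|)^k\exp(-cS^{1/3}/P^2)$.

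Put $v_i=\exp(\zeta_0H_i^\ell)\hat\varphi_i(\zeta_0)/M_0$, so that $\sup|v_i|=1$. We show that the $v_i$ nearly glue on the smooth curve $\mathcal C_t$ obtained by plumbing $z_iz_{i'}=t$.

In (3.2), use Cauchy's estimate on the circle of radius $P^{-2}$ in the $t$-variable. It shows that the $k$th integrand, multiplied by $P^{-2k}\exp(\zeta_0H_i^\ell)/M_0$, satisfies (3.5). By (3.6), $v_i-v_j$ is negligible on $D_i\cap D_j'$.

At a node, let $zz'=t$ and $|t|^{2/3}\le|z|\le|t|^{1/3}$. By (3.3),
$$\hat\varphi_i(z)-\hat\varphi_{i'}(z')=\sum_{r\ge1}(J^rb_r-t^rb_r)z^{-r}-\sum_{r\ge1}(J^ra_r-t^ra_r)z'^{-r}.$$
Write $|z|=|t|^\mu$, and estimate $a_r(\zeta)$ on the circle of radius $\exp(-\mu\ell(|\zeta|))$, where the weight is constant up to a bounded factor. Then $a_rz^r\exp(\zeta_0H_i^\ell(z))/M_0$ satisfies (3.5) on the segment, and also on the disc if $r\le P^2$. The same holds for $b_r$.

So after weighting, the terms with $r\le P^2$ are negligible by (3.7). For $r>P^2$, take $\mu=1/4$ instead. By (3.6), the weighted terms are then at most $\exp(CP)(P^3|t|^{1/12})^r$. Hence $v_i(z)-v_{i'}(z')$ is negligible.

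Give $\mathcal C_t$ a metric that is cylindrical on the necks. Its area and diameter are $O(\ell)$. Each $v_i$ is holomorphic for the flat unitary connection
$$\nabla=d-\zeta_0\theta^\ell+\overline{\zeta_0\theta^\ell},$$
so $\Delta|v_i|^2=2|\nabla v_i|^2$. Choose a partition of unity $(p_i)$ with bounded derivatives, supported where the gluing estimates hold. Then
$$2\sum\int p_i|\nabla v_i|^2=\sum\int|v_i|^2\Delta p_i$$
is negligible, because $\sum\Delta p_i=0$.

By subharmonicity, $\nabla v_i$ is pointwise negligible on smaller sets that still cover $\mathcal C_t$. Integrating along paths gives $|v_i|\ge1/2$ on these sets. It follows that
$$\operatorname{dist}\Big(\operatorname{Im}\big(\zeta_0\textstyle\int_{\delta'}\theta^\ell\big),\ \pi\mathbb Z\Big)\text{ is negligible}\tag{3.8}$$
for every loop $\delta'$ of length $O(\ell)$.

*Suppose $e\notin\{3,4,6\}$.* By (3.4), one of the loops $\delta,\tau\delta$ gives a number $r=\pi^{-1}\operatorname{Im}(\zeta_0\int\theta^\ell)$ with $c/P\le|r|\le CP$. Apply (3.8) to this loop and its translates by $\tau^{\pm1}$. Both $r$ and $(\chi+\bar\chi)r$ are then negligibly close to integers. Since $\chi+\bar\chi$ is algebraic and irrational, this contradicts Liouville's inequality when $K$ is large. Here we may take $\lambda=1$.

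*Suppose $e\in\{3,4,6\}$.* The extra hypothesis gives $\theta^\ell=\theta_1/(\ell+q)$ with fixed $\theta_1$ and $q\in\mathbb R$. The numbers $\kappa_i^0$ span $\mathbb C$ over $\mathbb R$. So (3.8), applied around the necks, puts $\zeta_0/(\ell+q)$ negligibly close to a nonzero point $m$ of a fixed lattice.

A loop through the necks has $\int\theta_1=A\,\overline{\log t}+B+O(|t|^{1/2})$ with constants $A,B$, and the numbers $A$ also span $\mathbb C$ over $\mathbb R$. Choose such a loop with $|\operatorname{Im}(mA)|\ge c$. Then (3.8) puts $\ell$ negligibly close to one of $\nu$ arithmetic progressions determined by $m$, each with difference at least $c/|m|$.

Thus $(\rho_0,\ell)$ is negligibly close to a point $(\rho_*,\ell_*)$ of a fixed set, which has $O(T^4)$ points with $\rho_*+\ell_*\le T$. Changing $\lambda$ translates the function $\ell(\rho)$. By summing lengths of intervals, we can choose $\lambda$ in advance so that
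$$|\ell(\rho_*)-\ell_*|\ge c(\rho_*+\ell_*)^{-5}$$
at all such points with $\rho_*<\rho_1$. This is again a contradiction.

The claim is proved. Letting $\rho_1\to\infty$, we find $|\hat\varphi_i|\le C\exp(C|\zeta|^K)$ on $|z_i|=1$. Cauchy's estimate then gives
$$|\varphi_{i,m}|\le C^mm^{(1-1/K)m/\nu}.\tag{3.9}$$
The same bound holds for the coefficients $\varphi_m$ of [I] on smaller discs.

**[V] Plurisubharmonic functions.** Glue the $s_i$ by a partition of unity to a smooth function $s$ on a punctured neighborhood of $\mathcal C$. Put $|s|=\infty$ on $\mathcal C$.

**Lemma 3.2.** *Let $G$ be smooth with positive definite real Hessian near a compact subset of $\mathbb C^*$. For large $R$, on the preimage of that set under $s/R$, there is a strictly plurisubharmonic function $G_R=G(s/R)+o(1)$. Its Levi form is comparable to a fixed Hermitian metric up to factors $R^C$.*

*Proof.* Use the coordinates $(z,\varsigma)$, where $\varsigma=s_i/R$, and where $z=z_i$ away from the nodes and $z=\log z_i$ on the necks. Their transitions have uniformly bounded derivatives.

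Put $\ell=-\log|t_i|\asymp\log R$. The functions $s_i+H_i^\ell$ agree up to $O(R^{-c})$, with derivatives, on overlaps and in the middle of the necks. Glue them to a function
$$\Sigma=\varsigma+H/R,\qquad H=H_i^\ell+O(R^{-c}).$$
The connected components of the fibres of $\Sigma$ are compact surfaces of bounded geometry and diameter $O(\ell)$. On them,
$$H_{z\bar z}=O(R^{-c}),\qquad d_zd_\varsigma H=O(\ell^{-2}),\qquad\int|d_zH|=O(1).$$

By the chain rule, the determinant of the complex Hessian of $G(\Sigma)$ is
$$\frac2RG_{\varsigma\bar\varsigma}\operatorname{Re}(G_\varsigma H_{z\bar z})+\frac1{R^2}\Big[(G_{\varsigma\bar\varsigma}^2-|G_{\varsigma\varsigma}|^2)|H_{\bar z}|^2+O(\ell^{-2}|d_zH|+\ell^{-4})\Big].$$
On a fibre, $d\varsigma=-dH/R$, and $\int\partial\bar\partial\Sigma=0$ by Stokes' theorem. Hence $\int H_{z\bar z}=O(R^{-1}\ell^{-2})$. Strict convexity and (3.4) now show that the fibre integral of the determinant is at least $cR^{-2}/\ell$.

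On each fibre, solve a Poisson equation for a function $k$ such that adding $G_{\varsigma\bar\varsigma}k_{z\bar z}$ replaces the determinant by its mean. The first positive eigenvalue is at least $c\ell^{-2}$. So $k=O(R^{-1-c}\ell^C)$ in $C^2$, including the derivatives transverse to the fibres.

The mixed entries of the Hessian are $O(1/R)$, and the fibres are complex up to $O(1/R)$. Therefore $G_R=G(\Sigma)+k$ has determinant at least
$$cR^{-2}\ell^{-2}-O(R^{-2-c}\ell^C).$$
Its $\varsigma\bar\varsigma$-entry is bounded below, which proves the lemma. ∎

**[VI] Convergence.** Choose smooth $b_i$ with $b_i-b_j=\beta_{ij}$, and put $\beta=\bar\partial b_i$. Norms are now $L^2$ norms on a fixed neighborhood of $\mathcal C$. Say that $\mathcal P(R,A,M)$ holds if some form $\beta'=\beta-\bar\partial w$ satisfies
$$\|\beta'\|\le M,\qquad\|\beta'\|_{\{|s|>R\}}\le M\exp(-A).$$

Put $\kappa=1/(K-1)$, and truncate the $\varphi_i$ at order $n=\lfloor cR^{1+\kappa}\rfloor$. By (3.9), for small $c$ the truncations are bounded on $|t|\le10R^{-1/\nu}$. By Schwarz's lemma, their differences equal $\beta_{ij}+O(2^{-n})$ on $|s|\ge R/2$. Gluing and cutting off gives $\mathcal P(R,cR^{1+\kappa},R^C)$.

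We claim that, for fixed $0<\eta<1$ and large $R$,
$$\mathcal P(R,A,M)\ \Longrightarrow\ \mathcal P(\eta R,\eta A/40,R^CM).\tag{3.10}$$

We use Hörmander's theorem [D, VIII.6] in the following form. Let $\Omega$ be a Stein surface, $G$ a bounded smooth strictly plurisubharmonic function, and $\psi$ a bounded plurisubharmonic function. In the metric $\sqrt{-1}\partial\bar\partial G$, every $\bar\partial$-closed $L^2$ form $\alpha$ of type $(2,q)$ with $q\geq1$ equals $\bar\partial f$ for some $f$ with
$$\|f\exp(-\psi)\|\le C\|\alpha\exp(-\psi)\|.$$
Here $C$ depends only on $\sup|G|$.

Let $\Omega=\{G_R<0\}$, where $G$ defines a strictly convex domain relatively compact in $\mathbb C^*$. Let $p$ be a cutoff function supported in $\Omega$ with $|dp|\le R^C$. Integrating by parts gives
$$\Big|\int p\beta'\wedge\alpha\Big|\le R^C\|\beta'\exp\psi\|_{\operatorname{supp}dp}\,\|\alpha\exp(-\psi)\|$$
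for all $\bar\partial$-closed $(2,1)$-forms $\alpha$.

Represent this functional by a $(0,1)$-form $\gamma$ on $\Omega$ with the same norm bound. Then $p\beta'-\gamma$ annihilates $\ker\bar\partial$. Since $\bar\partial$ maps onto the $(2,2)$-forms, the extension of $p\beta'-\gamma$ by zero is $\bar\partial$ of an $L^2$ function supported in $\overline\Omega$. So we may replace $\beta'$ by $(1-p)\beta'+\gamma$, where
$$\|\gamma\exp\psi\|\le R^C\|\beta'\exp\psi\|_{\operatorname{supp}dp}.\tag{3.11}$$

With $\varsigma=s/R$, define convex functions
$$F_0=\max(0,|\varsigma|-1),\qquad F_j=\max\big(F_{j-1},\ \tfrac12\operatorname{Re}((\sqrt{-1})^j\varsigma)-\eta/4\big)\quad(1\le j\le4).$$
Outside $\{|\varsigma|\le2,\ \operatorname{Re}((\sqrt{-1})^j\varsigma)\ge\eta/2\}$ we have $F_j=F_{j-1}$. At step $j$, choose $\Omega$ over a convex neighborhood of this set inside $0<|\varsigma|<3$, and take $p=1$ near the set.

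Put $\varepsilon=\eta/160$. By Lemma 3.2, there is a plurisubharmonic $\tilde F_j$ within $\varepsilon$ of $F_j$. Use the weight
$$\psi=\tfrac A2\max\big(0,\tilde F_j-(2j-1)\varepsilon\big).$$
By induction, (3.11) shows that after step $j$
$$\big\|\beta'\exp\big(\tfrac A2\max(0,\min(F_j,2)-2j\varepsilon)\big)\big\|\le R^CM.$$
Since $F_4\ge\eta/10$ for $|\varsigma|\ge\eta$, this proves (3.10).

Choose $\eta$ with $\eta/40\ge\eta^{1+\kappa/2}$, and iterate (3.10) down to a bounded radius. At the end, $A\ge cR^{\kappa/2}$ and $M\le\exp(C\log^2R)$. Letting $R\to\infty$ gives functions $w_n$ with $\bar\partial w_n\to\beta$ on a fixed neighborhood $V_0$ of $\mathcal C$.

Lemma 3.2 with $G=|\varsigma|^2$ gives a connected strictly pseudoconcave neighborhood $V_1\Subset V_0$. Near its boundary, solve $\bar\partial$ on balls and apply the maximum principle on discs with boundary in $V_1$. This gives
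$$\|w\|_{V_1}\le C(\|w\|_{V_2}+\|\bar\partial w\|_{V_0})$$
for some $V_2\Subset V_1$.

Normalize $w_n$ to have mean zero on $V_1$. If $\|w_n\|_{V_1}$ were unbounded, compactness would produce a nonzero holomorphic function of mean zero, contrary to Lemma 2.2(1). So a weak limit $w$ solves $\bar\partial w=\beta$.

The holomorphic functions $b_i-w$ differ from the $\varphi_i$ by a global formal function, which is constant. Hence the $\varphi_i$ converge. ∎

## 4. Examples

We return to the notation of Section 2.

**[I] The triangles (2.2).** Suppose that a form $\omega=f^c\alpha$ as in Claim 3.1 exists. Only $c\bmod1$ matters. Let $n\in[-\nu,0]$ be its order in $t$ as a logarithmic form.

We first record how $\omega$ is constrained. Suppose $cua\notin\mathbb Z$. On the overlap of the two charts, $\omega=dU$ for a unique $U$ of the form $f^c$ times a series in the monomials $y^\alpha x^\beta$.

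Near each chain, $f^{-c}\omega(v\partial_v)$ is regular, after lowering $c$ by an integer if necessary. So the coefficient in $U$ of each nonzero power of $v$ satisfies the support condition of the corresponding toric cone. In particular, $U/f_A^c$ is a series in the $x_{\alpha,\beta}$ indexed by $P_A$. If also $cub\notin\mathbb Z$, the analogous statement holds for $P_B$, and $U$ is global. Lemma 2.2(1) excludes this.

If instead $\beta_0=-cub$ is an integer, the coefficient of $v^0$ is constrained through $f^{-c}\omega(w\partial_w)$, which has at most a simple pole along $C$. This allows just one further function:
$$R=l\int_1^w(w-1)^{l-1}w^{k-1}\,dw=w^k\sum_{i\ge0}(-1)^i\frac{(k+l)_i}{(l+1)_i}(w-1)^{l+i}.$$
Here $(\cdot)_i$ is the rising factorial, $k=cu_2b+\lceil\beta_0\gamma\rceil$, and $l=\alpha_0+\beta_0+c\sigma$, where $\alpha_0$ is least with $(\alpha_0,\beta_0)\notin P_B$.

With $m=\alpha+\beta+c\sigma$, we have
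$$f_B^cz_{\alpha,\beta}=(w-1)^mw^{cu_2b+\lceil\beta\gamma\rceil}v^{\beta_0-\beta}(1-w/v)^{-m}.$$
Let $\rho$ be the series in the $z_{\alpha,\beta}$ with $(\alpha,\beta)\notin P_B$ and $\beta\ge\beta_0$ that is determined recursively by two conditions.

* The coefficient of $v^0$ in $f_B^c\rho$ is $R$.
* For $\beta>\beta_0$, the coefficient of $v^{\beta_0-\beta}$ lies in the span of the functions $(w-1)^mw^{cu_2b+\lceil\beta\gamma\rceil}$ with $(\alpha,\beta)\in P_B$.

Then, for some scalars $p,p_{\alpha,\beta},c_{\alpha,\beta}$,
$$U/f_A^c=\xi^{-hc}\Big(p\rho+\sum_{P_B}p_{\alpha,\beta}z_{\alpha,\beta}\Big)=\sum_{P_A}c_{\alpha,\beta}x_{\alpha,\beta}.\tag{4.1}$$

Next we list the possible $c$. If $n<0$, then $\omega$ begins with a nonzero multiple of $dt^n$, so we may take $c=n/N\in[-1/6,0)$. One of $cua,cub$ is an integer, so $c=-1/6$ or $c=-1/9$. The series (4.1) starts at $(0,0)$.

Suppose $n=0$. By the residue theorem, the residues along the components of $\mathcal C$ are all equal. If they were nonzero, $\omega$ would be invariant. Since $\Gamma$ is simply connected, integration would then make $\log\xi$ a formal coboundary, contrary to (2.1).

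Hence $\omega$ restricts to a nonzero holomorphic form on some component. Up to mirror, that component lies over $N_B$. The form is a multiple of $(w-1)^{l-1}w^{k-1}dw$, where $l=\{c\sigma\}>0$, $k=\{cu_2b\}>0$ and $k+l<1$. The series (4.1) starts at $(\alpha_0,\beta_0)$.

In both cases, all indices in (4.1) are coordinatewise at least the starting point. Normalize the starting coefficient to be $1$. The table lists every possibility, and gives the terms of $\rho$ with indices at most the indicated gap. The equations (4.1) at the earlier points determine the unknowns. The last column is the resulting coefficient of $x_{\alpha,\beta}$ at the gap.

| $(a,b,\gamma)$ | $c$ | start | $\rho$ | gap | coefficient |
|---|---|---|---|---|---|
| $(1,2,\frac13)$ | $-\frac16$ | $(0,0)$ | $z_{0,1}-\frac13z_{1,1}-\frac29z_{1,2}$ | $(1,2)$ | $\frac5{18}$ |
| $(1,2,\frac13)$ | $\frac16$ | $(0,-1)$ | $z_{0,-1}-\frac5{18}z_{0,1}-\frac59z_{1,-1}-\frac5{27}z_{1,0}+\frac{55}{162}z_{1,1}+\frac{110}{729}z_{1,2}$ | $(1,2)$ | $-\frac{577}{2916}$ |
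| $(1,3,\frac12)$ | $-\frac16$ | $(0,0)$ | $z_{0,1}-\frac14z_{1,1}-\frac18z_{1,2}+\frac7{96}z_{1,3}$ | $(1,3)$ | $-\frac1{1296}$ |
| $(1,3,\frac12)$ | $\frac16$ | $(0,-1)$ | $z_{0,-1}-\frac5{24}z_{0,1}-\frac58z_{1,-1}-\frac5{16}z_{1,0}+\frac{55}{192}z_{1,1}+\frac{55}{384}z_{1,2}-\frac{935}{9216}z_{1,3}$ | $(1,3)$ | $-\frac{7325}{248832}$ |
| $(3,2,\frac13)$ | $-\frac16$ | $(0,0)$ | $z_{1,1}-\frac13z_{2,1}$ | $(2,1)$ | $\frac5{18}$ |
| $(3,2,\frac13)$ | $\frac16$ | $(-1,-1)$ | $z_{-1,-1}$ | $(-1,-1)$ | $1$ |
| $(2,3,\frac23)$ | $-\frac19$ | $(0,0)$ | $z_{1,1}+\frac23z_{1,2}$ | $(1,2)$ | $\frac{50}{81}$ |
| $(2,3,\frac23)$ | $-\frac19$ | $(1,1)$ | $z_{1,1}$ | $(1,1)$ | $1$ |
| $(2,3,\frac23)$ | $\frac29$ | $(-1,-2)$ | $z_{-1,-2}+\frac23z_{-1,-1}$ | $(-1,-1)$ | $\frac79$ |
| $(2,3,\frac23)$ | $\frac59$ | $(-3,-5)$ | $z_{-3,-5}+\frac23z_{-3,-4}$ | $(-3,-4)$ | $\frac49$ |

For instance, in the first row $(k,l)=(\frac23,-\frac12)$, and the coefficients in $R$ are $1,-\frac13,\frac7{27},\dots$. The next power of $v$ shows that the coefficient of $z_{1,2}$ in $\rho$ is $\frac13(l+1)-\frac7{27}(l+2)=-\frac29$. Modulo $y^2$ we have $\xi^{1/2}=1-x-y/2$. The coefficients of $x$ and $x^2$ in (4.1) force $p=p_{0,2}=1$. The coefficient of $yx^2$ is then $\frac79-\frac12=\frac5{18}$.

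Every entry of the last column is nonzero, which contradicts (4.1). This completes the proof of Theorem 1.1. ∎

**[II] Proof of Example 1.3.** Up to mirror, $a/h=g-2<1/3$ and $\gamma=1/2$. The EMU condition fails by [K, Example 1.4(1)], so (1) follows from Theorem 1.1.

For (2), let $(\alpha,\beta)$ have degree $n$ with $q\le n<2q$. If $\alpha\le0$, then
$$\beta a-\alpha b=na-\alpha h\ge qa\ge b/2,$$
so the point lies in $P_B$. If $\alpha\ge1$, then
$$\alpha b-\beta a\ge h-(2q-1)a\ge a/2,$$
so it lies in $P_A$. Thus there are no gaps in degrees $q,\dots,2q-1$.

In characteristic $p$ we have $\xi^q\equiv1\bmod x^q$. Hence $\xi^q\in A_{2q}^\times B_{2q}^\times$, and (K1) gives finite generation. ∎

## References

[C] S. D. Cutkosky, *Symbolic algebras of monomial primes*, J. Reine Angew. Math. 416 (1991), 71–89.

[D] J.-P. Demailly, *Complex analytic and differential geometry*, 2012.

[GAGK] J. González-Anaya, J. L. González and K. Karu, *Non-existence of negative curves*, arXiv:2110.13333.

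[GK] J. L. González and K. Karu, *Some non-finitely generated Cox rings*, Compos. Math. 152 (2016), 984–996.

[GNW] S. Goto, K. Nishida and K. Watanabe, *Non-Cohen–Macaulay symbolic blow-ups for space monomial curves and counterexamples to Cowsik's question*, Proc. Amer. Math. Soc. 120 (1994), 383–392.

[IK] T. Inagawa and K. Kurano, *Some necessary and sufficient condition for finite generation of symbolic Rees rings*, arXiv:2204.01889.

[Ko] T. Koike, *Ueda theory for compact curves with nodes*, arXiv:1507.00109.

[K] K. Kurano, *Infinitely generated symbolic Rees rings of positive characteristic*, arXiv:2508.04127.

[PT] J. V. Pereira and O. Thom, *On the formal principle for curves on projective surfaces*, arXiv:1906.12219.

[ST] A. Sannai and H. Tanaka, *Infinitely generated symbolic Rees algebras over finite fields*, Algebra Number Theory 13 (2019).

[T] B. Totaro, *Moving codimension-one subvarieties over finite fields*, Amer. J. Math. 131 (2009), 1815–1833.

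[U] T. Ueda, *On the neighborhood of a compact complex curve with topologically trivial normal bundle*, J. Math. Kyoto Univ. 22 (1983), 583–607.
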